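\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title{Maximal Transport Dependency: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The dependence between two random variables can be measured by the cost of transporting their joint law to the product of its marginals. Nies, Staudt, and Munk showed that, for additive costs, this \emph{transport dependency} reaches its natural upper bound exactly when the second variable is a contracting function of the first. We give a short proof of their theorem in its full generality. The original proof uses disintegration, measurable selection of optimal plans, and cyclical monotonicity. The present one needs none of these, because it reads the function off the support of the joint law. It also works under slightly weaker assumptions on the cost.
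\end{abstract}

\section{Introduction}

This note concerns the largest value that an optimal transport based measure of dependence can take. Let $\xi$ and $\zeta$ be random elements of Polish spaces $X$ and $Y$, with joint law $\gamma$ and marginal laws $\mu$ and $\nu$. For a cost $c$ between points of $X\times Y$, their \emph{transport dependency} is
\begin{equation}\label{eq:tau}
  \tau(\gamma)=\inf_{\pi}\int c\,\dif\pi,
\end{equation}
where $\pi$ runs through the couplings of $\gamma$ and $\mu\otimes\nu$. The leading example is $c=(\alpha d_X+d_Y)^p$ for metrics $d_X,d_Y$ and constants $\alpha,p>0$. Keeping $\xi$ and replacing $\zeta$ by an independent copy $\zeta'$ turns $\gamma$ into $\mu\otimes\nu$. This \emph{vertical plan} shows that
\begin{equation}\label{eq:bound}
  \tau(\gamma)\le \Exp\, d_Y(\zeta,\zeta')^p.
\end{equation}
Suppose that the right-hand side is finite. The main theorem of \citet{nsm} says that equality holds precisely when $\zeta$ is an $\alpha$-Lipschitz function of $\xi$. We prove it directly, for the whole class of costs that they consider (Theorem~\ref{thm:main}).

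\paragraph{Prior work.}
For $\alpha=p=1$, bound \eqref{eq:bound} is due to \citet{ms}, who also showed that it is attained for $\zeta=\xi$. \citet{wiesel} studied a variant of $\tau$ that averages the transport costs between $\nu$ and the conditional laws of $\zeta$ given $\xi$. This \emph{marginal transport dependency} $\tau^Y$ obeys the same bound and attains it exactly when $\zeta$ is a measurable function of $\xi$. The equality case for $\tau$ itself was settled by \citet[Theorems~4.1 and~4.2]{nsm}.\footnote{All statement numbers and comparisons refer to the arXiv version. We have not consulted the journal version of 2025.} It is restated in the survey of \citet{cl}, and we know of no other proof. For the squared Euclidean cost, which is not of the form treated here, the maximizers of $\tau$ were recently determined by \citet{schrott} for standard Gaussian marginals and by \citet{ansari} for uniform ones.

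\paragraph{The original proof.}
\citet{nsm} first construct the function and then show that it is a contraction. They disintegrate $\gamma$ and select optimal plans for the conditional laws in a measurable way, which places $\tau^Y$ between the two sides of \eqref{eq:bound}. In the case of equality, cyclical monotonicity forces almost every conditional law to be a point mass. A second argument, based on a different plan, gives the contraction property. For the converse, they glue an arbitrary plan to the conditional laws. Altogether, their Theorem~4.2 rests on seven further statements (Propositions~3.14 and~3.16, Theorems~4.1 and~4.3, and Lemmas~A.6 to~A.8).

\paragraph{A direct proof.}
Reversing the order makes the construction of the function unnecessary. If the vertical plan is optimal, an exchange of two independent samples shows that
\[
  d_Y(y,y')\le\alpha\, d_X(x,x')
  \qquad\text{for all }(x,y),(x',y')\in\supp\gamma.
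\]
The case $x=x'$ of this inequality already says that the support is a graph. Thus $\tau^Y$ and its equality case drop out of the argument, together with the selection theorem and cyclical monotonicity. The converse is one triangle inequality and needs no gluing. We never use a conditional law, a dual potential, or an existence theorem for optimal plans.

The ingredients that remain are not new. The plan produced by our exchange is the one in Proposition~3.14 of \citet{nsm}, and the passage from almost all pairs to the support is their Lemma~A.8. We prove both in a few lines. Rerouting mass on a symmetric set of pairs is a familiar device in optimal transport \citep{gm,bgms}. The triangle inequality is used as by \citet{ms} for the identity map and by \citet{nsm} for contractions. Exhausting a graph by compact sets is a standard way to obtain measurability \citep[see, e.g.,][]{ambrosio}. Our contribution is to show that these elementary steps suffice.

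\section{Preliminaries}
\label{sec:prelim}

We first fix the notation and the class of costs.

\paragraph{Notation.}
Throughout, $X$ and $Y$ are Polish spaces, and $\gamma$ is a Borel probability measure on $X\times Y$ with marginals $\mu$ and $\nu$. We write $p^X$ for the projection onto $X$, $\varphi_\#\mu$ for the image of $\mu$ under $\varphi$, and $\CC(\gamma,\mu\otimes\nu)$ for the set of couplings in \eqref{eq:tau}.

We use two textbook properties of a Borel probability measure on a Polish space. Its support has measure one, and it is \emph{inner regular}: the measure of a Borel set is the supremum of the measures of its compact subsets \citep[Theorem~17.11]{kechris}. In particular, the support contains a $\sigma$-compact set of measure one.

\paragraph{Additive costs.}
Let $k_X\colon X\times X\to[0,\infty]$ be Borel, symmetric, and zero on the diagonal. Let $d_Y$ be a Borel pseudo-metric on $Y$, and let $h\colon[0,\infty]\to[0,\infty]$ be strictly increasing with $h(0)=0$. (If $h$ is only given on $[0,\infty)$, put $h(\infty)=\sup h$.) We define $\tau$ by \eqref{eq:tau} with the cost
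\begin{equation}\label{eq:cost}
  c\big((x,y),(x',y')\big)=h\big(k_X(x,x')+d_Y(y,y')\big).
\end{equation}
The right-hand side of \eqref{eq:bound} then becomes
\[
  D=\int h\circ d_Y\,\dif(\nu\otimes\nu).
\]

\paragraph{Contractions.}
Consider the set of \emph{expanding pairs}
\[
  B=\big\{\big((x,y),(x',y')\big) : k_X(x,x')<d_Y(y,y')\big\}.
\]
A set $S\subset X\times Y$ is \emph{contracting} if $S\times S$ does not meet $B$. A Borel map $\varphi\colon X\to Y$ is a \emph{$\mu$-almost sure contraction} if, for some Borel set $A$ with $\mu(A)=1$,
\begin{equation}\label{eq:contraction}
  d_Y\big(\varphi(x),\varphi(x')\big)\le k_X(x,x')
  \qquad\text{for all }x,x'\in A.
\end{equation}

\section{Transport dependency: the case of equality}
\label{sec:main}

The following result is Theorem~4.2 of \citet{nsm}, without their assumption that $h$ is continuous. The metric $d_Y$ does not have to be complete or to generate the topology of $Y$.

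\begin{theorem}[maximal dependency]\label{thm:main}
Let $c$ be given by \eqref{eq:cost}, where $k_X$ is continuous and $d_Y$ is a continuous metric, and suppose that $D<\infty$. Then $\tau(\gamma)\le D$, with equality if and only if $\gamma=(\id,\varphi)_\#\mu$ for a $\mu$-almost sure contraction $\varphi$.
\end{theorem}

\begin{proof}
Let $Z=(\xi,\zeta)$ and $Z'=(\xi',\zeta')$ be independent with law $\gamma$. They are opposite corners of a rectangle whose other corners, $W=(\xi,\zeta')$ and $W'=(\xi',\zeta)$, each have law $\mu\otimes\nu$. The two sides at $Z$ cost
\begin{equation}\label{eq:sides}
  c(Z,W)=h\big(d_Y(\zeta,\zeta')\big)
  \qquad\text{and}\qquad
  c(Z,W')=h\big(k_X(\xi,\xi')\big).
\end{equation}
In particular, $\tau(\gamma)\le\Exp\,c(Z,W)=D$.

\emph{Step 1: equality makes $B$ a null set.}
Let $E$ be the event $\{(Z,Z')\in B\}$, and set $V=W'$ on $E$ and $V=W$ otherwise. Exchanging $Z$ and $Z'$ preserves their joint law, leaves $E$ unchanged, and turns $W'$ into $W$. Hence $\Prob(E,\,W'\in\cdot\,)=\Prob(E,\,W\in\cdot\,)$, so $V$ also has law $\mu\otimes\nu$. By \eqref{eq:sides}, we have $c(Z,V)\le c(Z,W)$, with strict inequality on $E$. Since $D<\infty$, $\Prob(E)>0$ would give $\tau(\gamma)\le\Exp\,c(Z,V)<D$. Thus $\tau(\gamma)=D$ implies $(\gamma\otimes\gamma)(B)=0$.

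\emph{Step 2: the support is then the graph of a contraction.}
By continuity, $B$ is open. Every neighborhood of a pair of support points has positive $(\gamma\otimes\gamma)$-measure, so the null set $B$ contains no such pair. That is,
\[
  d_Y(y,y')\le k_X(x,x')
  \qquad\text{for all }(x,y),(x',y')\in\supp\gamma.
\]
For $x=x'$ this forces $y=y'$. A $\sigma$-compact set $S\subset\supp\gamma$ with $\gamma(S)=1$ is therefore the graph of a map $\varphi$ on $A=p^X(S)$ that satisfies \eqref{eq:contraction}. The set $A$ is $\sigma$-compact, and so is $\varphi^{-1}(F)=p^X\big(S\cap(X\times F)\big)$ for each closed $F\subset Y$. Extended by a constant outside $A$, the map $\varphi$ is thus Borel. Since $Z\in S$ almost surely, we have $\mu(A)=1$ and $\gamma=(\id,\varphi)_\#\mu$.

\emph{Step 3: contractions give equality.}
Conversely, let $\gamma=(\id,\varphi)_\#\mu$ with $\varphi$ and $A$ as in \eqref{eq:contraction}. Take any $\pi\in\CC(\gamma,\mu\otimes\nu)$ and let $\big((\xi_1,\zeta_1),(\xi_2,\zeta_2)\big)$ have law $\pi$. Almost surely, $\zeta_1=\varphi(\xi_1)$ and $\xi_1,\xi_2\in A$, so that
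\[
  d_Y\big(\varphi(\xi_2),\zeta_2\big)
  \le d_Y\big(\varphi(\xi_2),\varphi(\xi_1)\big)+d_Y(\zeta_1,\zeta_2)
  \le k_X(\xi_1,\xi_2)+d_Y(\zeta_1,\zeta_2).
\]
The variables $\varphi(\xi_2)$ and $\zeta_2$ are independent, each with law $\nu$. Applying $h$ and taking expectations gives $D\le\int c\,\dif\pi$. Hence $\tau(\gamma)=D$.
\end{proof}

For lower semi-continuous costs and pseudo-metrics, \citet[Theorem~4.1]{nsm} give a companion result, which consists of a sufficient and a necessary condition for equality. We did not need it above, but it follows from the same rectangle, again without disintegration. The proof is in Appendix~\ref{app:proofs}. It requires only Borel measurability, and it allows any Borel set of full measure in place of the support.

\begin{theorem}[Borel costs]\label{thm:borel}
Let $c$ be given by \eqref{eq:cost}, with no continuity assumptions.
\begin{enumerate}
  \item If $\gamma(S)=1$ for a contracting Borel set $S$, then $\tau(\gamma)=D$, whether or not $D$ is finite. In particular, this holds if $\supp\gamma$ is contracting.
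  \item If $\tau(\gamma)=D<\infty$, then $(\gamma\otimes\gamma)(B)=0$.
\end{enumerate}
\end{theorem}

\section{Transport correlation}
\label{sec:correlation}

We finally record what Theorem~\ref{thm:main} says about two normalized coefficients of \citet{nsm}. Let $(X,d_X)$ and $(Y,d_Y)$ be Polish metric spaces, fix $p>0$, and put
\[
  D_X=\int d_X^p\,\dif(\mu\otimes\mu)
  \qquad\text{and}\qquad
  D_Y=\int d_Y^p\,\dif(\nu\otimes\nu).
\]
Assume $0<D_Y<\infty$. For $0<\alpha<\infty$, the \emph{$\alpha$-transport correlation} is $\rho_\alpha(\gamma)=(\tau(\gamma)/D_Y)^{1/p}$, computed with the cost $(\alpha d_X+d_Y)^p$. If also $0<D_X<\infty$, the \emph{isometric transport correlation} is $\rho_*=\rho_{\alpha_*}$, where $\alpha_*=(D_Y/D_X)^{1/p}$.

\begin{corollary}[correlation one]\label{cor:correlation}
Both coefficients take values in $[0,1]$, and
\begin{enumerate}
  \item $\rho_\alpha(\gamma)=1$ if and only if $\gamma=(\id,\varphi)_\#\mu$ for a Borel map $\varphi$ that is $\alpha$-Lipschitz on a set of full $\mu$-measure,
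  \item $\rho_*(\gamma)=1$ if and only if $\gamma=(\id,\varphi)_\#\mu$ for a Borel map $\varphi$ that multiplies all distances within a set of full $\mu$-measure by one constant $\beta>0$.
\end{enumerate}
\end{corollary}

These are the equality cases in Propositions~5.2 and~5.6 of \citet{nsm}. The short deduction, which follows theirs, is included in Appendix~\ref{app:proofs}.

\begin{thebibliography}{99}

\bibitem[Ambrosio(2003)]{ambrosio}
Ambrosio, L. (2003). Lecture notes on optimal transport problems. In \emph{Mathematical Aspects of Evolving Interfaces}, Lecture Notes in Mathematics 1812, 1--52. Springer.

\bibitem[Ansari(2026)]{ansari}
Ansari, J. (2026). Copulas farthest from independence in quadratic Wasserstein distance. arXiv:2609.23940.

\bibitem[Beiglb\"ock et~al.(2009)]{bgms}
Beiglb\"ock, M., M. Goldstern, G. Maresch, and W. Schachermayer (2009). Optimal and better transport plans. \emph{Journal of Functional Analysis} 256, 1907--1927.

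\bibitem[Catalano and Lavenant(2025)]{cl}
Catalano, M. and H. Lavenant (2025). Measures of dependence based on Wasserstein distances. arXiv:2510.06034.

\bibitem[Gangbo and McCann(1996)]{gm}
Gangbo, W. and R. J. McCann (1996). The geometry of optimal transportation. \emph{Acta Mathematica} 177, 113--161.

\bibitem[Kechris(1995)]{kechris}
Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

\bibitem[M\'ori and Sz\'ekely(2020)]{ms}
M\'ori, T. F. and G. J. Sz\'ekely (2020). The earth mover's correlation. arXiv:2009.04313.

\bibitem[Nies et~al.(2021)]{nsm}
Nies, T. G., T. Staudt, and A. Munk (2021). Transport dependency: Optimal transport based dependency measures. arXiv:2105.02073.

\bibitem[Schrott(2026)]{schrott}
Schrott, S. (2026). Couplings farthest from the independent Gaussian. arXiv:2609.10467.

\bibitem[Wiesel(2022)]{wiesel}
Wiesel, J. (2022). Measuring association with Wasserstein distances. \emph{Bernoulli} 28, 2816--2832.

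\end{thebibliography}

\appendix

\section{Remaining proofs}
\label{app:proofs}

The proof of Theorem~\ref{thm:main} does not depend on this appendix. We keep the random elements $Z=(\xi,\zeta)$, $Z'=(\xi',\zeta')$, and $W=(\xi,\zeta')$ introduced there.

\paragraph{Borel costs.}
For a pseudo-metric, a contracting set need not be a graph, so Step~3 does not apply. Instead, we show that the cost of the vertical plan is stochastically no larger than that of any other plan.

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Neither the bound $\tau(\gamma)\le\Exp\,c(Z,W)=D$ nor Step~1 used continuity or the fact that $d_Y$ separates points. This proves the second claim. For the first, it remains to show $\int c\,\dif\pi\ge D$ for each $\pi\in\CC(\gamma,\mu\otimes\nu)$.

Fix $t\ge0$ and a compact subset $K$ of the Borel set $\{(z,w):z\in S,\ c(z,w)\le t\}$. Its projection $L$ onto the coordinate $w$ is compact. Suppose that $Z\in S$ and $W\in L$. Then $c(z,W)\le t$ for some $z=(x,y)\in S$. Since $S$ is contracting,
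\[
  d_Y(\zeta,\zeta')\le d_Y(\zeta,y)+d_Y(y,\zeta')\le k_X(x,\xi)+d_Y(y,\zeta'),
\]
and applying $h$ gives $c(Z,W)\le c(z,W)\le t$. As $Z\in S$ almost surely, it follows that
\[
  \pi(K)\le(\mu\otimes\nu)(L)=\Prob(W\in L)\le\Prob\big(c(Z,W)\le t\big).
\]
Take the supremum over $K$. Inner regularity of $\pi$ and $\gamma(S)=1$ yield $\pi(c\le t)\le\Prob\big(c(Z,W)\le t\big)$. Therefore
\[
  \int c\,\dif\pi=\int_0^\infty\pi(c>t)\,\dif t
  \ge\int_0^\infty\Prob\big(c(Z,W)>t\big)\,\dif t=D.\qedhere
\]
\end{proof}

\paragraph{Correlation coefficients.}
Only the claim about $\rho_*$ requires an argument beyond Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:correlation}]
The range and the first claim are Theorem~\ref{thm:main} with $k_X=\alpha d_X$ and $h(t)=t^p$. If $\varphi$ is as in the second claim, then $D_Y=\beta^pD_X$. Hence $\beta=\alpha_*$, and the first claim gives $\rho_*(\gamma)=1$.

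Conversely, let $\rho_*(\gamma)=1$ and take $\varphi$ from the first claim. Then $d_Y(\zeta,\zeta')\le\alpha_*d_X(\xi,\xi')$ almost surely. Both sides have the same finite $p$-th moment, so they agree almost surely. The set of pairs on which $d_Y\ne\alpha_*d_X$ is thus open and $(\gamma\otimes\gamma)$-null, and it contains no pair of support points. Consequently, $\varphi$ multiplies distances by $\alpha_*$ on the Borel set $\{x:(x,\varphi(x))\in\supp\gamma\}$, which has full $\mu$-measure.
\end{proof}

\end{document}
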